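\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Des}{{\rm Des}}
\newcommand{\Col}{{\rm Col}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\Par}{{\rm Par}}
\newcommand{\SYT}{{\rm SYT}}
\newcommand{\OSYT}{{\rm OSYT}}
\newcommand{\fmaj}{{\rm fmaj}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\s}{\sigma}
\newcommand{\g}{\gamma}
\newcommand{\x}{{\bf x}}
\newcommand{\lab}{{\vec{\lambda}}}
\newcommand{\muv}{{\vec{\mu}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\IH}{\mathcal{I}_H}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{Colored-Descent Representations of $G(r,p,n)$\\ via Leading Terms}
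\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bagno and Biagioli that decomposes
the colored-descent representations of $G(r,p,n)$ into irreducibles. The
leading terms of vector-valued invariant polynomials are read off from
Young's seminormal form, and the division algorithm then produces an explicit
basis of each multiplicity space of the wreath product. The same argument
proves the colored-descent basis theorem. No characters, Schur functions or
generating functions are needed.
\end{abstract}

\section{Introduction}

A complex reflection group is a finite linear group generated by elements
whose fixed spaces are hyperplanes. Apart from finitely many exceptions, the
irreducible ones come from the family $G(r,p,n)$ of Shephard and Todd
\cite{ST}, which contains the classical Weyl groups. Each of these groups acts
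on its coinvariant algebra, the quotient of the polynomial ring by the
invariants of positive degree.

For $G(r,p,n)$ this algebra is filtered by the dominance order on exponents.
The subquotients $R_{\cD,\cC}$, indexed by a descent set $\cD$ and a color
vector $\cC$, are the \emph{colored-descent representations}. Extending work
of Adin, Brenti and Roichman \cite{ABR}, Bagno and Biagioli
\cite[Theorem 10.5]{BB} proved that the multiplicities in $R_{\cD,\cC}$ count
certain standard tableaux with descent set $\cD$ and color vector $\cC$. Their
proof starts from a straightening law and computes a multigraded trace in two
ways. It also requires the Frobenius formula for wreath products, a
multivariate specialization of products of Schur functions, and an analysis of
cyclic shifts of tableaux.

The purpose of this paper is to replace all these steps by one application of
the division algorithm, to invariant polynomials with values in a module. The
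leading coefficient of such a polynomial is fixed by the stabilizer of the
leading exponent. In Young's seminormal basis this forces the exponent to drop
at every descent of the leading tableau, and the smallest exponent allowed is
attained by an orbit sum. These two remarks are the core of the proof. Besides
complete reducibility, we quote only three classical descriptions: the basic
invariants of $G(r,p,n)$, the seminormal matrices, and the labeling of the
irreducible modules. No result proved in \cite{BB} is assumed, and neither is
Chevalley's theorem on coinvariants, Young's rule, or the Robinson--Schensted
correspondence.

Sections \ref{groups}--\ref{reps} contain the definitions and the quoted
facts. The argument on leading terms is in Section \ref{leading}. It is applied
to colored permutations in Section \ref{basis}, where it gives the
colored-descent basis, and to tableaux in Section \ref{decomposition}, where it
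gives the decomposition (Theorem \ref{main}).

Several earlier works are related to ours. Meyer \cite{Me} carries the trace
method over to generalized coinvariant algebras, and Caselli \cite{Ca} deduces
a version for projective reflection groups from \cite{BB}. For $p=1$ the
characters of these modules are studied through descent algebras in \cite{BH}
and through colored quasisymmetric functions in \cite{Mo}. Griffeth \cite{Gr}
realizes the modules by means of the rational Cherednik algebra.

Our method is closest to that of Dunkl \cite{Du} and Dunkl--Griffeth
\cite{DG}, who construct bases of vector-valued invariants out of Jack
polynomials, indexed by column-strict tableaux. Lemma \ref{key} is an
elementary counterpart of their construction. The components of our orbit sums
are variants of the higher Specht polynomials of \cite{ATY,MY}, whose
independence is proved in \cite{ATY} with a bilinear form. Stern \cite{Stern}
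gives a seminormal version of these polynomials for $S_n$, and also uses the
fact that the signs in the seminormal matrices detect descents. The idea of
straightening with elementary symmetric functions along the dominance order
comes from \cite{GS,Al,ABR}.

\section{The Groups $G(r,p,n)$ and Colored Permutations}\label{groups}

Write $\NN=\{0,1,\ldots\}$, $[a,b]=\{a,\ldots,b\}$ and $[n]=[1,n]$. Fix
positive integers $r,p,n$ with $p\mid r$, put $d:=r/p$, and let $\zeta$ be a
primitive $r^{\rm th}$ root of unity. Let $P:=\CC[x_1,\ldots,x_n]$. A
permutation $w\in S_n$ acts on $P$ by $x_i\mapsto x_{w(i)}$, and $s_i$ denotes
the transposition $(i,i+1)$. Let $t_i$ multiply $x_i$ by $\zeta$ and fix the
other variables. The products $t_1^{c_1}\cdots t_n^{c_n}w$ form the wreath
product $G:=G(r,1,n)$, and those with $p\mid c_1+\cdots+c_n$ form its subgroup
$H:=G(r,p,n)$.

A \emph{colored permutation} is a word $\g=\s(1)^{c_1}\cdots\s(n)^{c_n}$ with
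$\s\in S_n$ and colors $c_i=c_i(\g)\in[0,r-1]$. Let $\cW$ be the set of these
words, and $\Gamma:=\{\g\in\cW : c_n(\g)<d\}$. We let $w\in S_n$ act on words
and on vectors by moving the entry in position $i$ to position $w(i)$. Thus
$w\x^a=\x^{wa}$ for $a\in\NN^n$.

Colored letters are ordered by $i^k\prec j^l$ if $k>l$, or if $k=l$ and $i<j$.
Put
\[
\Des(\g):=\{i\in[n-1] : \g_i\succ\g_{i+1}\},\qquad \Col(\g):=(c_1,\ldots,c_n).
\]
For $\cD\subseteq[n-1]$ and $\cC\in[0,r-1]^n$, let $\la_{\cD,\cC}$ be the
vector with $i^{\rm th}$ entry $r\,|\cD\cap[i,n]|+\cC_i$. Division by $r$
recovers both $\cD$ and $\cC$ from it. We set
\[
f(\g):=\la_{\Des(\g),\Col(\g)},
\]
and denote the sum of its entries by $\fmaj(\g)$.

Let $\Par$ be the set of partitions with at most $n$ parts, written as vectors
in $\NN^n$. Call $\la\in\Par$ \emph{compatible} with $\g$ if
$\la\equiv\Col(\g)\pmod r$ and $\la_i>\la_{i+1}$ for all $i\in\Des(\g)$. The
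next lemma is a colored form of a familiar device from the theory of
$P$-partitions, also used in \cite{ABR,BB}.

\begin{lem}\label{compatible}
The partitions compatible with $\g$ are exactly the vectors $f(\g)+r\nu$ with
$\nu\in\Par$.
\end{lem}

\begin{proof}
Write $f=f(\g)$, and give all vectors an $(n+1)^{\rm st}$ entry $0$. We have
$c_i\le c_{i+1}$ at a descent and $c_i\ge c_{i+1}$ at every other $i\in[n]$.
So $f_i-f_{i+1}$ lies in $[1,r]$ at a descent and in $[0,r-1]$ elsewhere. The
vectors congruent to $\Col(\g)$ are the $\la=f+r\nu$ with $\nu\in\ZZ^n$. Such a
$\la$ is a compatible partition when $\la_i-\la_{i+1}$ is at least $1$ at
descents and at least $0$ elsewhere. In both cases this means
$\nu_i\ge\nu_{i+1}$.
\end{proof}

\section{Colored-Descent Representations}\label{modules}

For $\la,\mu\in\NN^n$ write $\mu\unlhd\la$ if
$\mu_1+\cdots+\mu_k\le\la_1+\cdots+\la_k$ for all $k$, with equality for
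$k=n$. A \emph{lower set} is a subset $\La\subseteq\Par$ that contains every
partition dominated by one of its elements. The \emph{exponent partition} of a
monomial lists its exponents in weakly decreasing order. The monomials with
exponent partition in $\La$ span a $G$-submodule $P_\La$ of $P$. In particular
we have $P_{\unlhd\la}$ and $P_{\lhd\la}$ for every $\la\in\NN^n$. The sum of
the $k$ largest entries of a vector is a subadditive function, so
\begin{equation}\label{product}
P_{\unlhd\la}\cdot P_{\unlhd\mu}\subseteq P_{\unlhd\la+\mu}.
\end{equation}

For $k\in[n]$ let $\theta_k$ be the $k^{\rm th}$ elementary symmetric function
of $x_1^r,\ldots,x_n^r$. For $\nu\in\Par$ put
$\theta^\nu:=\prod_{k=1}^n\theta_k^{\nu_k-\nu_{k+1}}$, where $\nu_{n+1}=0$.
This polynomial is $G$-invariant, it lies in $P_{\unlhd r\nu}$ by
(\ref{product}), and its lexicographically largest monomial is $\x^{r\nu}$.

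The invariants of $H$ are generated by $\theta_1,\ldots,\theta_{n-1}$ and
$(x_1\cdots x_n)^d$ \cite{ST}. The last of these divides $\theta_n$, so the
ideal they generate is
\begin{equation}\label{ideal}
\IH=P_Z+\sum_{k=1}^n\theta_kP,\qquad\text{where } Z:=\{\la\in\Par:\la_n\ge d\}.
\end{equation}
Here $Z$ is a lower set, because $\mu\unlhd\la$ implies $\mu_n\ge\la_n$.
Observe that $\IH$ is stable under the whole of $G$.

The \emph{colored-descent monomial} of $\g$ is
$\x_\g:=\prod_i x_{\s(i)}^{f_i(\g)}$; its exponent partition is $f(\g)$. As in
\cite{BB}, let $J^{\unlhd}_\la\subseteq P/\IH$ be spanned by the classes of the
$\x_\g$ with $\g\in\Gamma$ and $f(\g)\unlhd\la$, define $J^{\lhd}_\la$
likewise, and put
\[
R_{\cD,\cC}:=J^{\unlhd}_\la/J^{\lhd}_\la\qquad\text{for }\la=\la_{\cD,\cC}.
\]
That these spaces are modules will be shown in Section \ref{basis}.

\section{Standard Tableaux and Irreducible Representations}\label{reps}

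Let $\lab=(\la^0,\ldots,\la^{r-1})$ be an $r$-partition of $n$, that is, an
$r$-tuple of partitions with $n$ boxes in all. Draw each diagram southwest of
the preceding one, and give the boxes of $\la^k$ the color $k$. The set
$\SYT(\lab)$ consists of the bijective fillings with $1,\ldots,n$ that increase
along rows and down columns. For such a tableau $T$, the set $\Des(T)$
consists of those $i$ for which $i+1$ lies in a lower row than $i$, and
$\Col(T)$ lists the colors $c_i(T)$ of the boxes containing $1,\ldots,n$.

Number the boxes row by row from the bottom up, each row from left to right.
We identify $T$ with the colored permutation whose $i^{\rm th}$ letter is the
number, with its color, of the box containing $i$. The numbering agrees with
$\prec$, so this identification preserves $\Des$ and $\Col$. From now on
$\SYT(\lab)\subseteq\cW$. The word $s_iT$ corresponds to exchanging the
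entries $i$ and $i+1$.

\begin{exa}
Let $r=2$ and
$T=\left(\begin{smallmatrix}1&3\\4&\end{smallmatrix}\,,\,
\begin{smallmatrix}2\end{smallmatrix}\right)$. Its word is $3^01^14^02^0$, so
$\Des(T)=\{1,3\}$ and $f(T)=(4,3,2,0)$.
\end{exa}

Let ${\rm ct}(i)$ be the column index minus the row index of $i$ within its
component of $T$. Put $a_i(T):=1/({\rm ct}(i+1)-{\rm ct}(i))$ if $i$ and $i+1$
have the same color, and $a_i(T):=0$ otherwise. The filling $s_iT$ is standard
unless $i$ and $i+1$ are neighbors in a row or in a column. Moreover,
$a_i(T)\le0$ when $i\in\Des(T)$, since $i+1$ is never strictly southeast of
$i$.

We now recall the irreducible modules. The first statement is Young's
seminormal form for $G$; see \cite{AK}, and \cite[Sections 3.2 and 6]{AH} for
this normalization. It is what one obtains on inducing the outer tensor product
of Young's modules for $\la^0,\ldots,\la^{r-1}$, with the cyclic factors acting
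through $\zeta^k$ on the module for $\la^k$.

\begin{thm}\label{seminormal}
The irreducible $G$-modules $V(\lab)$ are indexed by the $r$-partitions of
$n$. The module $V(\lab)$ has a basis $\{v_T:T\in\SYT(\lab)\}$ with
\[
t_iv_T=\zeta^{c_i(T)}v_T,\qquad s_iv_T=a_i(T)\,v_T+(1+a_i(T))\,v_{s_iT},
\]
where $v_{s_iT}=0$ if $s_iT$ is not standard.
\end{thm}

The cyclic group of order $p$ acts on $r$-partitions by rotating the
components $d$ places. Denote the orbit of $\lab$ by $[\lab]$ and its
stabilizer by $C_\lab$. Clifford theory gives the following labeling
\cite{Ste}.

\begin{thm}\label{clifford}
The irreducible $H$-modules $V^{([\lab],\delta)}$ are indexed by the pairs
$([\lab],\delta)$ with $\delta\in C_\lab$, and the restriction of $V(\lab)$ to
$H$ is $\bigoplus_{\delta\in C_\lab}V^{([\lab],\delta)}$.
\end{thm}

The \emph{$n$-orbital} tableaux of type $[\lab]$ are the standard tableaux with
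shape in $[\lab]$ in which $n$ has color less than $d$. They form the set
\[
\OSYT_n[\lab]:=\bigsqcup_{\muv\in[\lab]}\bigl(\SYT(\muv)\cap\Gamma\bigr).
\]

\section{Leading Terms of Covariants}\label{leading}

In this section $U$ is a $G$-module with a basis $\{v_\g:\g\in X\}$, where
$X\subseteq\cW$, such that
\begin{equation}\label{action}
t_iv_\g=\zeta^{-c_i(\g)}v_\g,\qquad
s_iv_\g=a_i(\g)\,v_\g+(1+a_i(\g))\,v_{s_i\g},
\end{equation}
with $v_\beta=0$ for $\beta\notin X$. We treat two cases together.
\begin{itemize}
\item[(A)] $X=\SYT(\lab)$ and $U=V(\lab)^*$. The dual is isomorphic to the
complex conjugate representation, so Theorem \ref{seminormal} gives
(\ref{action}).
\item[(B)] $X=\cW$ and all $a_i(\g)$ are $0$, so that $wv_\g=v_{w\g}$ for
$w\in S_n$. This is a $G$-module, as the relations $wt_iw^{-1}=t_{w(i)}$ hold.
\end{itemize}

\begin{lem}\label{fixed}
Let $u=\sum_{\g\in X}b_\g v_\g$, and put $b_\beta=0$ for $\beta\notin X$. Then
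$s_iu=u$ if and only if $b_{s_i\g}=b_\g$ for every $\g\in X$ with
$i\in\Des(\g)$.
\end{lem}

\begin{proof}
Since $a_i(s_i\g)=-a_i(\g)$ when both words are in $X$, the coefficient of
$v_\g$ in $s_iu-u$ is
\[
(1-a_i(\g))(b_{s_i\g}-b_\g).
\]
If $i\in\Des(\g)$ then $a_i(\g)\le0$, so the condition is necessary. If
$i\notin\Des(\g)$, then either $s_i\g$ is in $X$ and has a descent at $i$, or
$\g$ is a tableau with $i$ and $i+1$ side by side, in which case $a_i(\g)=1$.
So the condition is sufficient.
\end{proof}

For a $G$-submodule $M\subseteq P$ let $\Cov(M):=(M\otimes U)^G$. The elements
of $\Cov(P)$ are called \emph{covariants}. We order the \emph{terms}
$\x^av_\g:=\x^a\otimes v_\g$ by declaring $\x^av_\g>\x^bv_\beta$ if
\begin{itemize}
\item[$1)$] $a$ is lexicographically larger than $b$, or
\item[$2)$] $a=b$ and $\g$ is lexicographically \emph{smaller} than $\beta$
with respect to $\prec$.
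\end{itemize}
This is a well-ordering, and it is preserved under multiplication by monomials.
The \emph{leading term} of a nonzero element of $P\otimes U$ is the largest
term occurring in it.

\begin{lem}\label{key}
\begin{itemize}
\item[$i)$] If $\x^\la v_\g$ is the leading term of a covariant, then $\la$ is
a partition compatible with $\g$.
\item[$ii)$] For each $\g\in X$ there is an $F_\g\in\Cov(P_{\unlhd f(\g)})$
with leading term $\x^{f(\g)}v_\g$.
\end{itemize}
\end{lem}

\begin{proof}
$i)$ Write the covariant as $\sum_a\x^au_a$ with $u_a\in U$. Then
$u_{wa}=wu_a$ for $w\in S_n$. So the set of exponents that occur is
$S_n$-stable, and its largest element $\la$ is a partition. Invariance under
the $t_i$ gives $\la\equiv\Col(\g)\pmod r$. Suppose that $i\in\Des(\g)$ and
$\la_i=\la_{i+1}$. Then $s_i$ fixes $u_\la$, so by Lemma \ref{fixed} the term
$\x^\la v_{s_i\g}$ occurs too. This term is larger than $\x^\la v_\g$, a
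contradiction.

$ii)$ Let $\la=f(\g)$, and call the maximal intervals of $[n]$ on which $\la$
is constant \emph{blocks}. The stabilizer $K$ of $\la$ in $S_n$ permutes each
block, and is generated by the $s_i$ it contains. Since $\la$ is compatible
with $\g$, the letters of $\g$ in a block increase and have a single color.
Hence $\g$ is the lexicographically smallest word in the orbit $K\g$, and all
words in this orbit have the same color vector. Put
\[
u:=\sum_{\beta\in X\cap K\g}v_\beta .
\]

We claim that each $s_i\in K$ fixes $u$. By Lemma \ref{fixed} it suffices to
show that $s_i\beta\in X$ whenever $\beta\in X\cap K\g$ has a descent at $i$.
In case (B) this is trivial. In case (A), the entries of a block lie in distinct
columns of $\g$, as none is in a lower row than a smaller one. They fill the
same boxes in $\beta$. So $i$ and $i+1$ are in different columns of $\beta$,
and they are in different rows because $i$ is a descent. Thus $s_i\beta$ is
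standard.

It follows that $\x^\la u$ is fixed by $K$ and by all the $t_i$. Therefore
\begin{equation}\label{orbit-sum}
F_\g:=\sum_{wK\in S_n/K}w(\x^\la u)
\end{equation}
is a covariant. Its exponents are the rearrangements of $\la$, and its
coefficient at $\x^\la$ is $u$. So its leading term is $\x^\la v_\g$.
\end{proof}

\begin{exa}
For $r=1$ and the shape $(2,1)$ we have $X=\{213,231\}$ and $f(213)=(1,0,0)$.
Formula (\ref{orbit-sum}) gives
\[
F_{213}=x_1(v_{213}+v_{231})+x_2(v_{231}-v_{213})-2x_3v_{231}.
\]
\end{exa}

\begin{prop}\label{division}
Let $\La$ be a lower set. Then $\Cov(P_\La)$ has the basis
\[
\{\theta^\nu F_\g:\ \g\in X,\ \nu\in\Par,\ f(\g)+r\nu\in\La\}.
\]
\end{prop}

\begin{proof}
These elements lie in $\Cov(P_\La)$ by (\ref{product}). Their leading terms
$\x^{f(\g)+r\nu}v_\g$ are distinct, so they are linearly independent. By Lemmas
\ref{key}\,$i)$ and \ref{compatible}, any nonzero $F\in\Cov(P_\La)$ has the
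same leading term as one of them. Subtracting a multiple of that element
removes the leading term of $F$. As the terms are well-ordered, we reach $0$
after finitely many steps.
\end{proof}

\begin{cor}\label{quotient}
Let $\La$ be a lower set. The $F_\g$ with $\g\in X\cap\Gamma$ and
$f(\g)\in\La$ give a basis of $\Cov(P_\La+\IH)/\Cov(\IH)$.
\end{cor}

\begin{proof}
Averaging over $G$ maps $M\otimes U$ onto $\Cov(M)$ and commutes with
multiplication by $\theta_k$. So (\ref{ideal}) gives
\begin{equation}\label{sum}
\Cov(P_\La+\IH)=\Cov(P_{\La\cup Z})+\sum_{k=1}^n\theta_k\Cov(P).
\end{equation}
Apply Proposition \ref{division} to $\La\cup Z$ and to $\Par$. It shows that
this space has a basis consisting of all $\theta^\nu F_\g$ with $\nu\ne0$,
together with the $F_\g$ for which $f(\g)\in\La\cup Z$. The case
$\La=\emptyset$ describes $\Cov(\IH)$. Finally, $f(\g)\notin Z$ means
$\g\in\Gamma$, because $f_n(\g)=c_n(\g)$.
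\end{proof}

\section{The Colored-Descent Basis}\label{basis}

In case (B), covariants are just polynomials in another notation, and
Corollary \ref{quotient} becomes the basis theorem and the straightening
property of \cite{BB}.

\begin{thm}\label{descent-basis}
Let $\La$ be a lower set. The $\x_\g$ with $\g\in\Gamma$ and $f(\g)\in\La$
give a basis of $(P_\La+\IH)/\IH$.
\end{thm}

\begin{proof}
In case (B) the group $S_n$ permutes the terms freely. So $\Cov(P)$ has a basis
formed by the $S_n$-orbit sums of the terms $\x^av_\g$ with
$a\equiv\Col(\g)\pmod r$. Each orbit contains exactly one term whose word has
the form $1^{c_1}2^{c_2}\cdots n^{c_n}$. The monomial in that term is
arbitrary, and it determines the colors. Sending each orbit sum to this
monomial therefore defines a linear bijection $\pi:\Cov(P)\to P$.

The map $\pi$ takes $\Cov(P_{\La\cup Z})$ onto $P_{\La\cup Z}$. It commutes
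with multiplication by $\theta_k$, since $\pi(F)$ is the sum of the polynomial
coefficients of $F$ at the words $1^{c_1}\cdots n^{c_n}$. By (\ref{sum}) and
(\ref{ideal}), it takes $\Cov(P_\La+\IH)$ onto $P_\La+\IH$, and $\Cov(\IH)$
onto $\IH$. Finally, for $\g=\s(1)^{c_1}\cdots\s(n)^{c_n}$, the covariant
$F_\g$ is the orbit sum of $\x^{f(\g)}v_\g$, and the distinguished term of this
orbit is $\s(\x^{f(\g)}v_\g)$. Hence $\pi(F_\g)=\x_\g$, and Corollary
\ref{quotient} applies.
\end{proof}

In particular, $J^{\unlhd}_\la$ and $J^{\lhd}_\la$ are the images of
$P_{\unlhd\la}$ and $P_{\lhd\la}$ in $P/\IH$. So $R_{\cD,\cC}$ is a module not
only for $H$ but for $G$, and
\begin{equation}\label{R}
R_{\cD,\cC}\cong(P_{\unlhd\la}+\IH)/(P_{\lhd\la}+\IH),\qquad\la=\la_{\cD,\cC}.
\end{equation}

\section{Decomposition of $R_{\cD,\cC}$}\label{decomposition}

Case (A) of the same corollary yields the main result.

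\begin{thm}[Bagno--Biagioli]\label{main}
Let $\cD\subseteq[n-1]$ and $\cC\in[0,r-1]^n$. For every $r$-partition $\lab$
of $n$ and every $\delta\in C_\lab$, the $G(r,p,n)$-module $R_{\cD,\cC}$
contains $V^{([\lab],\delta)}$ exactly
\[
|\{T\in\OSYT_n[\lab]:\ \Des(T)=\cD,\ \Col(T)=\cC\}|
\]
times.
\end{thm}

\begin{proof}
Put $\la=\la_{\cD,\cC}$, let $\muv$ be an $r$-partition of $n$, and take
$U=V(\muv)^*$. Passing to $G$-invariants is exact, so (\ref{R}) gives
\[
{\rm Hom}_G(V(\muv),R_{\cD,\cC})=(R_{\cD,\cC}\otimes U)^G\cong
\Cov(P_{\unlhd\la}+\IH)/\Cov(P_{\lhd\la}+\IH).
\]
By Corollary \ref{quotient}, a basis of this space is given by the $F_T$ with
$T\in\SYT(\muv)\cap\Gamma$ and $f(T)=\la$. The last condition says that
$\Des(T)=\cD$ and $\Col(T)=\cC$. So these tableaux count the copies of
$V(\muv)$ in the $G$-module $R_{\cD,\cC}$. By Theorem \ref{clifford}, each copy
contains $V^{([\lab],\delta)}$ once if $\muv\in[\lab]$, and not at all
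otherwise. Summing over $\muv\in[\lab]$ completes the proof.
\end{proof}

The proof also exhibits the summands. Each $F_T$ is a $G$-map from $V(\muv)$ to
$P$, and $R_{\cD,\cC}$ is the direct sum of the resulting images, taken over
the standard tableaux $T\in\Gamma$ of all shapes with $f(T)=\la_{\cD,\cC}$.

Applying Corollary \ref{quotient} in the same way to the lower set of all
partitions of $k$ in $\Par$, we recover a theorem of Stembridge \cite{Ste}.

\begin{cor}
The multiplicity of $V^{([\lab],\delta)}$ in the component of degree $k$ of
$P/\IH$ is $|\{T\in\OSYT_n[\lab]:\fmaj(T)=k\}|$. \qed
\end{cor}

\begin{thebibliography}{99}

\bibitem{ABR} R.~M. Adin, F. Brenti and Y. Roichman, \emph{Descent
representations and multivariate statistics}, Trans. Amer. Math. Soc.
\textbf{357} (2005), 3051--3082.

\bibitem{Al} E.~E. Allen, \emph{The descent monomials and a basis for the
diagonally symmetric polynomials}, J. Algebraic Combin. \textbf{3} (1994),
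5--16.

\bibitem{AK} S. Ariki and K. Koike, \emph{A Hecke algebra of
$(\ZZ/r\ZZ)\wr S_n$ and construction of its irreducible representations},
Adv. Math. \textbf{106} (1994), 216--243.

\bibitem{ATY} S. Ariki, T. Terasoma and H.-F. Yamada, \emph{Higher Specht
polynomials}, Hiroshima Math. J. \textbf{27} (1997), 177--188.

\bibitem{AH} S. Armon and T. Halverson, \emph{Transition matrices between
Young's natural and seminormal representations}, arXiv:2012.03828.

\bibitem{BB} E. Bagno and R. Biagioli, \emph{Colored-descent representations
of complex reflection groups $G(r,p,n)$}, Israel J. Math. \textbf{160} (2007),
317--347; arXiv:math/0503238.

\bibitem{BH} P. Baumann and C. Hohlweg, \emph{A Solomon descent theory for the
wreath products $G\wr S_n$}, arXiv:math/0503011.

\bibitem{Ca} F. Caselli, \emph{Projective reflection groups}, arXiv:0902.0684.

\bibitem{Du} C.~F. Dunkl, \emph{Symmetric and antisymmetric vector-valued Jack
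polynomials}, arXiv:1001.4485.

\bibitem{DG} C.~F. Dunkl and S. Griffeth, \emph{Generalized Jack polynomials
and the representation theory of rational Cherednik algebras},
arXiv:1002.4607.

\bibitem{GS} A.~M. Garsia and D. Stanton, \emph{Group actions on
Stanley--Reisner rings and invariants of permutation groups}, Adv. Math.
\textbf{51} (1984), 107--201.

\bibitem{Gr} S. Griffeth, \emph{Jack polynomials and the coinvariant ring of
$G(r,p,n)$}, arXiv:0806.3292.

\bibitem{Me} K.~P. Meyer, \emph{Descent representations of generalized
coinvariant algebras}, arXiv:1711.11355.

\bibitem{MY} H. Morita and H.-F. Yamada, \emph{Higher Specht polynomials for
the complex reflection group $G(r,p,n)$}, Hokkaido Math. J. \textbf{27}
(1998), 505--515.

\bibitem{Mo} V.~D. Moustakas, \emph{Descent representations and colored
quasisymmetric functions}, arXiv:2309.13615.

\bibitem{ST} G.~C. Shephard and J.~A. Todd, \emph{Finite unitary reflection
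groups}, Canad. J. Math. \textbf{6} (1954), 274--304.

\bibitem{Ste} J.~R. Stembridge, \emph{On the eigenvalues of representations of
reflection groups and wreath products}, Pacific J. Math. \textbf{140} (1989),
353--396.

\bibitem{Stern} E. Stern, \emph{From Young's lattice to coinvariants},
arXiv:2305.08301.

\end{thebibliography}

\end{document}
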